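\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\def\qed{\hfill\vrule height6pt width5pt depth0pt\par\medskip}
\def\Proof{\noindent{\bf Proof :}~}
\def\bC{{\mathbb C}} \def\bQ{{\mathbb Q}}
\def\P{{\mathbb P}^1} \def\M{{\cal M}}
\def\ind{\operatorname{ind}} \def\Ind{\operatorname{Ind}}
\def\Aut{\operatorname{Aut}} \def\Hom{\operatorname{Hom}}
\def\codim{\operatorname{codim}} \def\sol{{\rm sol}}
\def\s{\sigma}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}

\begin{document}

\centerline{\Large Composite functions and radicals on a general curve}
\bigskip
\centerline{Claude. Autonomous unpublished manuscript}

\vspace{1.5cm}
\noindent{\bf Abstract:}
{\it Let $C$ be a general curve of genus $g\ge7$. Any non-constant function $x$ on $C$
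is a rational function, of some degree $m$, of a primitive function of some degree $n$.
We show that the monodromy group of $x$ contains $A_n^m$, and that this subgroup
survives when all extensions of genus $<g$, and then all radicals, are adjoined to
$\bC(x)$. In particular, $C$ has no parametrization by radicals in which some
non-constant function on $C$ is rational in the parameter. This answers Zariski's
question of 1926 for all correspondences with a core.}

\section{Introduction}

Let $C$ be a general complex curve of genus $g$, with function field $F$.
A {\bf parametrization of $C$ by radicals} is a $\bC$-embedding of $F$ into the maximal
solvable extension $\bC(t)^{\sol}$ of a rational function field. For $g\le6$ there is one,
since $C$ has a function $t$ of degree at most $4$. Zariski \cite{Z} proved that for $g\ge7$
there is none with $t\in F$. He then asked what happens if $t$ is allowed to be a
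many-valued function on $C$, and he expected that there is still none.
Pirola and Schlesinger \cite{PS} showed that the two problems differ for certain special
curves of genus $7$. For the general curve they knew of no progress since Zariski's paper.

Zariski's theorem led to the classification of the primitive covers $C\to\P$, i.e., those
with no intermediate curve. For $g\ge4$, the monodromy group of such a cover of degree $n$
is $A_n$ or $S_n$, by work of Guralnick with Neubauer, Magaard and Shareshian
\cite{GN}, \cite{GM}, \cite{GS}. Magaard and V\"olklein \cite{MV} showed that $A_n$ occurs
for all $n\ge2g+1$.

An arbitrary non-constant $x\in F$ has the form $x=h(u)$, where $u:C\to\P$ is primitive of
degree $n$ and $h$ is a rational function of degree $m$. The monodromy group $G$ of $x$ lies
in $S_n\wr S_m$. The classification does not say how large $G$ is, because $h$ is arbitrary
and may be adapted to $u$. The $m$ conjugates of the cover $u$ might be dependent, or $C$
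might even be a quotient of the Galois closure of $h$.

We show that for $g\ge7$ none of this happens. The group $G$ always contains $A_n^m$
(Theorem \ref{main}). This determines the monodromy group of every function on $C$ in terms
of $h$ and the discriminant of $u$. It also shows that $C$ is not birational to a component
of any curve $a(y)=b(z)$ with separated variables.

Next, let $\Omega_x$ be the compositum of all finite extensions of $\bC(x)$ of genus less
than $g$. We prove that over $\Omega_x^{\sol}$ the group of $x$ is exactly $A_n^m$
(Theorem \ref{omega}). So the parameter of a parametrization by radicals cannot lie in
$\Omega_x^{\sol}$, for any $x\in F\setminus\bC$. Zariski's theorem is the case $t=x$.
The case $x=R(t)$ says that if $f(x,y)=0$ is any equation for $C$, then no rational
substitution for $x$ makes a root $y$ expressible by radicals. There is no restriction on
the degree of $R$, or on the number, exponents or nesting depth of the radicals.
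The bound $g\ge7$ is sharp, and so is the genus bound in the definition of $\Omega_x$.

A correspondence between $C$ and the $t$-line is said to have a {\bf core} if
$F\cap\bC(t)\ne\bC$ (see \cite{Kr}). Thus Zariski's expectation holds for all
correspondences with a core. These include every correspondence formed by two quotients
of a curve under finite group actions. In the last section we treat one more case, in which
no core is assumed. Zariski's question in full generality is not settled here.

Lower bounds of the same shape for the monodromy group of a composition of polynomials were
obtained by K\"onig, Neftin and Rosenberg \cite{KN}, \cite{KNR}, under hypotheses on all the
factors. Here we make no hypothesis on $h$, and use the moduli of $C$ instead.
The classification of finite simple groups enters through the result on primitive covers
quoted above and through a theorem of Liebeck and Saxl \cite{LS}.

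\section{Covers whose Galois closure dominates the general curve}

Curves are smooth, projective and connected over $\bC$. We say $Z$ {\bf dominates} $X$ if
there is a non-constant map $Z\to X$. As in \cite{MV}, a curve of genus $g$ is
{\bf general} if its point in $\M_g$ is generic over $\bar\bQ$. Until the last section,
$C$ is a general curve of genus $g\ge7$, and $F$ is its function field.

For $\s\in S_d$, let $c(\s)$ be the number of cycles of $\s$, fixed points included, and put
$\ind\s=d-c(\s)$. This index is at least half the number of points moved by $\s$.

Let $Z\to B$ be a Galois cover with group $P$ and branch cycles $\s_1,\dots,\s_r$.
For a complex representation $W$ of $P$ put $\eta_P(W)=\dim\Hom_P(W,H^1(Z,\bC))$.
This is additive in $W$. For $Q\le P$ we have $\eta_P(\Ind_Q^PW)=\eta_Q(W)$ and
$\eta_Q(1)=2g(Z/Q)$. If $W^P=0$, the equivariant Riemann--Hurwitz formula reads
\begin{equation}\label{eta}
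\eta_P(W)\ =\ (2g(B)-2)\dim W+\sum_i\codim W^{\s_i}.
\end{equation}

Part (a) of the following Lemma is Zariski's count of moduli.

\begin{Lemma}\label{count}
(a) Let $X\to B$ be a cover with $r$ branch points whose Galois closure dominates $C$.
Then $r+3g(B)\ge3g$.\newline
(b) Every field strictly between $\bC$ and $F$ is rational.\newline
(c) A primitive cover $C\to\P$ has degree $n\ge5$ and monodromy group $A_n$ or $S_n$.
The groups $A_5$ and $A_6$ do not occur.
\end{Lemma}

\Proof (a) The Galois closure $Z$ has genus $\ge2$. Hence $B$ with its branch points is a
stable pointed curve, and is defined over an algebraically closed field $k_0\subset\bC$ of
transcendence degree at most $3g(B)-3+r$. Then $Z$ is defined over $k_0$ as well.
By de Franchis--Severi, $Z$ dominates only finitely many curves of genus $\ge2$.
So the moduli point of $C$ has finite orbit under $\Aut(\bC/k_0)$, and is therefore
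$k_0$-rational. Its transcendence degree is $3g-3$.

(b) If $C\to B$ has degree $\ge2$ and $g(B)\ge1$, then $r\le2g+2-4g(B)$. This contradicts (a).

(c) The group is $A_n$ or $S_n$ by \cite{GM}, \cite{GS}. The indices of the branch cycles
add up to $2n+2g-2$, and there are at least $3g$ of them. This gives $n\ge(g+2)/2$, and
$n\ge2g+1$ if all of them are even.
\qed

\begin{Definition}
A primitive permutation group $P$ is of {\bf subset type} if
$A_k^\ell\le P\le S_k\wr S_\ell$ with $k\ge5$, acting on the $\ell$-tuples of $j$-subsets
of $\{1,\dots,k\}$, where $\ell\ge1$ and $1\le j\le k/2$.
\end{Definition}

In this case $P$ permutes the $\ell$ factors transitively, and $A_k^\ell$ is its unique
minimal normal subgroup. By \cite{LS}, Theorem 2, in a primitive group of degree $d$ that is
not of subset type, every element $\ne1$ moves at least $d/3$ points.

Suppose $X\to B$ has monodromy group $P$ of subset type, and Galois closure $Z$.
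Let $V$ be the standard $(k-1)$-dimensional representation of $S_k$, and $P_1$ the stabilizer
in $P$ of the first factor. The representation of $S_k$ on $j$-subsets contains $1\oplus V$.
So the permutation representation of $P$ contains $\Ind_{P_1}^PV$, and by (\ref{eta})
\begin{equation}\label{first}
2g(X)\ \ge\ \eta_{P_1}(V)\ \ge\ (k-1)\,(2g(Z/P_1)-2).
\end{equation}

\begin{Lemma}\label{subset}
Let $X\to B$ be a primitive cover of degree $d\ge2$ whose Galois closure dominates $C$.
If $g(X)<g$, its monodromy group is of subset type.
\end{Lemma}

\Proof Suppose all branch cycles have index at least $\iota$, where $0<\iota\le2d/3$.
Riemann--Hurwitz and Lemma \ref{count}(a) give
$$2g-4+2d\ \ge\ 2d\,g(B)+\iota r\ \ge\ 3g\iota.$$
Assume the group is not of subset type. For $d\le4$ take $\iota=1$. For $5\le d\le12$ take
$\iota=2$, which is allowed since a primitive group containing a transposition is $S_d$.
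For $d\ge12$ take $\iota=d/6$. In each case we get $g\le5$, a contradiction.
\qed

For $\s\in S_n$ and $\tau\in S_k$ put
$$\rho(\s,\tau)\ =\ \sum_e\ind(\tau^e),$$
where $e$ runs over the cycle lengths of $\s$, with multiplicity. Counting orbits on the
product set gives
\begin{equation}\label{prod}
\ind(\s\times\tau)\ =\ k\ind\s+\rho(\s,\tau).
\end{equation}
For $n=k$ put $\delta(\s,\tau)=\rho(\s,\tau)+\rho(\tau,\s)$. If $\s$ and $\tau$ have $f$ and
$f'$ fixed points, then $2\delta(\s,\tau)\ge f(k-f')+f'(k-f)$. Hence
\begin{equation}\label{delta}
\delta(\s,\tau)\ \ge\ k/2\qquad\mbox{unless $f=f'=0$ or $f=f'=k$.}
\end{equation}

Much sharper results than the next Lemma are known (see \cite{GN}, \cite{GS}).
The version we need has a short direct proof.

\begin{Lemma}\label{zero}
Let $\P\to\P$ be a primitive cover of degree $d\ge2$ whose Galois closure $Z$ dominates $C$.
Then $d\ge12$, and the monodromy group $P$ is $A_d$ or $S_d$.
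\end{Lemma}

\Proof There are $r\ge3g\ge21$ branch points, so $d\ge12$. By Lemma \ref{subset}, $P$ is of
subset type. We have to show that $\ell=j=1$.

Suppose $\ell=1$ and $j\ge2$. The representation on $j$-subsets contains those on points and
on $2$-subsets. So these two actions also give covers of genus $0$. If $\s\in S_k$ has cycle
lengths $e$, its index on $2$-subsets is
$$\tfrac12\ind(\s\times\s)-\sum_e\lfloor e/2\rfloor\ \ge\
\tfrac{k-2}2\ind\s+\tfrac14\delta(\s,\s).$$
Summing over the branch cycles, we get
$$k(k-1)-2\ \ge\ (k-2)(k-1)+\tfrac14\sum_i\delta(\s_i,\s_i).$$
Thus $\sum\delta(\s_i,\s_i)<8k$. By (\ref{delta}), at most $15$ of the $\s_i$ have a fixed
point. The others have index $\ge k/2$, so there are at most $3$ of them. Hence $r\le18$,
a contradiction.

Suppose $\ell\ge2$. An element outside the base group $S_k^\ell$ fixes at most $d/5$ points,
and so has index at least $2d/5$. Hence at least $r-4\ge17$ branch cycles lie in the base
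group. Let $Q$ be the stabilizer in $P$ of the set formed by the first two factors.
It acts through $S_k\wr S_2$ on $U=V\oplus V$ and on $W=V\otimes V$, in both cases without
invariants. The permutation representation of $P$ contains $\Ind_Q^PW$, so $\eta_Q(W)=0$.

Each branch cycle in the base group has a $P$-conjugate with non-trivial first component.
So at least $17$ of the branch cycles $\gamma$ of $Z\to Z/Q$ map to non-trivial elements of
$S_k\times S_k$. By (\ref{eta}), $Z/Q$ has genus $0$, and
\begin{equation}\label{UW}
\sum_\gamma\codim W^\gamma=2(k-1)^2,\qquad\sum_\gamma\codim U^\gamma\ge4(k-1).
\end{equation}
If $\gamma$ maps to $(\s,\tau)\in S_k\times S_k$, then by (\ref{prod})
$$\codim W^\gamma\ =\ \ind(\s\times\tau)-\ind\s-\ind\tau\ =\
\tfrac{k-2}2\codim U^\gamma+\tfrac12\delta(\s,\tau).$$
If $\gamma$ interchanges the two factors, its image is conjugate in $S_k\wr S_2$ to a map
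$(v,v')\mapsto(\s v',v)$ with $\s\in S_k$. Put $c=c(\s)$, and let $m_\zeta$ be the
multiplicity of the eigenvalue $\zeta$ of $\s$ on $V$. Then $m_1=c-1$ and $m_\zeta\le c$.
We have $\dim U^\gamma=c-1$ and
$$\dim W^\gamma\ =\ \tfrac12\Big(\sum_\zeta m_\zeta^2+m_1-m_{-1}\Big)\ \le\ \tfrac12\,c\,(k-1).$$
As $c\le k$, it follows that $\codim W^\gamma\ge\frac{k-2}2\codim U^\gamma$.

Now (\ref{UW}) gives $\sum\delta(\s,\tau)\le4(k-1)$, the sum being over the $\gamma$ of the
first kind. By (\ref{delta}), at most $7$ of the non-trivial pairs $(\s,\tau)$ have a member
with a fixed point. For the remaining ones $\codim W^\gamma\ge k(k-2)/2$, so by (\ref{UW})
there are at most $4$ of them. Since $7+4<17$, we have a contradiction.
\qed

\section{Curves with separated variables}

This section contains the main estimate. The idea of bounding the genus of a fiber product
by means of the orbifold of one factor is used by Pakovich \cite{Pa}. We need a bound in
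terms of the number of branch points, valid for all degrees.

\begin{Lemma}\label{sep}
There are no rational functions $a,b$ such that the curve $a(y)=b(z)$ is irreducible and
birational to $C$.
\end{Lemma}

\Proof Suppose there are, with $n=\deg a\ge k=\deg b$. Clearly $k\ge2$.
Let $p_1,\dots,p_r$ be the points over which $a$ or $b$ is branched, and let $\s_i\in S_n$
and $\tau_i\in S_k$ be the branch cycles of $a$ and $b$ at $p_i$. Number the points so that
$\tau_i\ne1$ exactly for $i\le q$, and put $s=r-q$. By Lemma \ref{count}(a),
$$q+s\ \ge\ 3g.$$
Let $o_i$ be the order of $\tau_i$, and put $\chi=-2+\sum_{i\le q}(1-1/o_i)$.
Note that $q\le2\chi+4$.

If $\chi\le0$, the Galois closure of $b$ has genus at most $1$, so its group is solvable or
$A_5$. The monodromy group of $y:C\to\P$ is a subgroup of this group, and has as a section
the monodromy group of a primitive cover $C\to\P$. This contradicts Lemma \ref{count}(c).
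Hence $\chi>0$.

\smallskip\noindent{\it Step 1. Two inequalities.}
Riemann--Hurwitz for the functions $y$ and $z$ on $C$ reads
\begin{equation}\label{RH}
\sum_i\rho(\s_i,\tau_i)=2g-2+2k,\qquad\sum_i\rho(\tau_i,\s_i)=2g-2+2n.
\end{equation}
Each $i>q$ contributes at least $k$ to the second sum. So
\begin{equation}\label{one}
sk\ \le\ 2g-2+2n.
\end{equation}
For $e\ge1$ we have $1\le e/o_i+\frac12\ind(\tau_i^e)$. Indeed, if $\tau_i^e$ has order $o$,
then $e/o_i\ge1/o$ and $\frac12\ind(\tau_i^e)\ge1-1/o$. Summing over the cycles of $\s_i$
gives $c(\s_i)\le n/o_i+\frac12\rho(\s_i,\tau_i)$. Riemann--Hurwitz for $a$ gives
\begin{equation}\label{RHa}
2n-2\ \ge\ s+\sum_{i\le q}\big(n-c(\s_i)\big).
\end{equation}
Together with (\ref{RH}), this yields
\begin{equation}\label{two}
n\chi+s\ \le\ g+k-3.
\end{equation}

\smallskip\noindent{\it Step 2. Reduction to $q=3$.}
If $\chi\ge1$, then (\ref{two}) gives
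$$q+s\ \le\ g+3+(k-2)-(n-2)\chi\ \le\ g+3,$$
which is false. So $\chi<1$. Then $q\le5$ and $s\ge3g-5\ge16$.
Eliminating $n$ from (\ref{one}) and (\ref{two}), we get
$$k\,(\chi s/2-1)\ \le\ g-3+\chi(g-1)-s\ <\ 0.$$
Thus $\chi<2/s\le1/8$. Since $\chi>0$, we have $q\ge3$, and $q\ge4$ would imply
$\chi\ge1/6$. We conclude that
$$q=3,\qquad s\ge3g-3,\qquad\chi<1/9,\qquad k>2g,$$
the last by (\ref{two}). In particular $k\ge15$.

\smallskip\noindent{\it Step 3. Powers of the $\tau_i$.}
Assume $o_1\le o_2\le o_3$. From $0<\chi<1/9$ we get $3\le o_2\le5$. Put
$$\lambda_1=1/o_1,\qquad\lambda_2=1/o_2,\qquad\lambda_3=1/o_3+\chi.$$
Then $\lambda_1+\lambda_2+\lambda_3=1$ and $\lambda_3\ge1/6$. Let $c_i=c(\tau_i)$.
We have $c_i\ge k/o_i$, and $c_1+c_2+c_3=k+2$ by Riemann--Hurwitz for $b$. Hence
\begin{equation}\label{ci}
c_i\ \le\ k\,(1/o_i+\chi)+2.
\end{equation}
We claim that for $i=1,2,3$ and all $e\ge1$,
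\begin{equation}\label{seven}
k\,(1-\lambda_ie)\ \le\ 7\ind(\tau_i^e).
\end{equation}
We may assume $\lambda_ie<1$. Then $e<o_i$, so $\tau_i^e\ne1$.
We will use the bound $\ind(\tau_i^e)\ge k-ec_i$.

Let $i=3$. Then $e\le5$ and $c_3\le k\lambda_3+2$, so
$k(1-\lambda_3e)\le\ind(\tau_3^e)+10$. This proves (\ref{seven}) unless $\tau_3^e$ is a
transposition. In that case one cycle of $\tau_3$ has length $2$, and the lengths of all the
others divide $e$. Thus $1+(k-2)/e\le c_3\le k\lambda_3+2$, which gives
$k(1-\lambda_3e)\le e+2\le7$.

Let $i\le2$. If $e$ is prime to $o_i$, then by (\ref{ci})
$$\ind(\tau_i^e)\ =\ k-c_i\ \ge\ k\,\big(\tfrac12-\tfrac19-\tfrac2{15}\big)\ >\ k/7.$$
Otherwise $o_i=4$ and $e=2$, and we need $\ind(\tau_i^2)\ge k/14$. For $k\le28$ this holds
because $\tau_i$ has a $4$-cycle. For $k>28$ it holds because $k-2c_i\ge5k/18-4$.
This proves (\ref{seven}).

\smallskip\noindent{\it Step 4. Conclusion.}
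Sum (\ref{seven}) over the cycles of $\s_1,\s_2,\s_3$. By (\ref{RH}),
$$k\,\big(c(\s_1)+c(\s_2)+c(\s_3)-n\big)\ \le\ 7\,(2g-2+2k).$$
By (\ref{RHa}), the left side is at least $k(s+2)\ge k(3g-1)$. Since $k>2g$, we obtain
$$3g-1\ \le\ 14+\frac{14(g-1)}k\ <\ 21-\frac7g.$$
This is false for every $g\ge7$.
\qed

\section{The monodromy group of an arbitrary function}

Let $x\in F\setminus\bC$. Choose a maximal proper subfield of $F$ containing $\bC(x)$.
By Lemma \ref{count}(b) it has the form $\bC(u)$. Write $x=h(u)$, and put $n=[F:\bC(u)]$ and
$m=\deg h$. Let $Y\to\P$ be the Galois closure of $x$, with group $G$. Let $G_1<H\le G$ be
the subgroups fixing $F$ and $u$, respectively. The action of $H$ on the cosets of $G_1$ is
a homomorphism
$$\pi:\ H\ \to\ S_n.$$
By Lemma \ref{count}(c), $n\ge5$ and $\pi(H)\ge A_n$. The $nm$ sheets of $x$ fall into $m$
{\bf blocks}, namely the fibers of $u$. So $G\le S_n\wr S_m$, and $H$ is the stabilizer of
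a block.

\begin{Lemma}\label{extend}
(a) The map $\pi$ does not extend to a homomorphism $I\to S_n$ for any group $I$ with
$H<I\le G$.\newline
(b) Let $n=6$, and let $\alpha$ be an outer automorphism of $S_6$. Then the degree $6$ cover
of the $u$-line defined by $\alpha\circ\pi$ has genus $g^*>g$.
\end{Lemma}

\Proof (a) Suppose it does, and let $I_1\le I$ be the stabilizer of the letter fixed by
$G_1$. Then $[I:I_1]=n$ and $H\cap I_1=G_1$. So the fiber product of $Y/H$ and $Y/I_1$ over
$Y/I$ is irreducible and birational to $C$. The map $C\to Y/I_1$ has degree $[I:H]\ge2$.
Hence all three curves are rational, contrary to Lemma \ref{sep}.

(b) For $1\ne\s\in S_6$ we have $\ind\s+\ind\alpha(\s)\ge4$. As $u$ has at least $3g$ branch
points, $(2g+10)+(2g^*+10)\ge12g$. So $g^*\ge5g-10$.
\qed

\begin{Theorem}\label{main}
Let $C$ be a general curve of genus $g\ge7$. Let $x=h(u)$, where $u:C\to\P$ is primitive of
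degree $n$ and $h$ is any rational function of degree $m\ge1$. Then the monodromy group $G$
of $x$ contains $A_n^m$ as its unique minimal normal subgroup.
\end{Theorem}

\Proof We use induction on $m$. The case $m=1$ is Lemma \ref{count}(c).

Let $L$ be normal in $G$, with $\pi(L\cap H)=1$. Then $\pi$ extends to $HL$, via
$HL/L\cong H/(L\cap H)$. By Lemma \ref{extend}(a) we get $L\le H$. Hence $L\le G_1$, and so
$L=1$. Thus $\pi(L\cap H)\ge A_n$ for every normal subgroup $L\ne1$ of $G$. No two such
subgroups commute. Therefore $G$ has a unique minimal normal subgroup $N$, and $N$ is a
direct product of non-abelian simple groups, permuted transitively by $G$.

\smallskip\noindent{\it Case 1: $N\le H$.}
Then $\pi$ maps one factor $T$ of $N$ isomorphically onto $A_n$, and is trivial on the
others. The normalizer $I$ of $T$ in $G$ contains $H$, and the conjugation action
$I\to\Aut(T)=\Aut(A_n)$ extends $\pi$. By Lemma \ref{extend}(a), the inverse image of $S_n$
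in $I$ is $H$. So if $I\ne H$, then $n=6$ and $[I:H]=2$, and conjugation by an element of
$I\setminus H$ carries $\pi$ to $\alpha\circ\pi$ with $\alpha$ outer. The curves defined by
$\pi$ and $\alpha\circ\pi$ are then isomorphic, contrary to Lemma \ref{extend}(b).

Hence $I=H$, and $N$ has $[G:H]=m$ factors. Being normal in $G$, the group $N$ stabilizes
every block. Being perfect, it lies in $A_n^m$. Comparing orders gives $N=A_n^m$.

\smallskip\noindent{\it Case 2: $N\not\le H$.}
We derive a contradiction. Put $J=HN$, and suppose first that $J\ne G$. The fixed field of
$J$ is $\bC(x')$, where $x'$ is a rational function of $u$ of degree $m'=[J:H]<m$.
The monodromy group $\bar J$ of $x'$ is the quotient of $J$ by a subgroup of $G_1$.
The image of $N$ in $\bar J$ is normal and is a product of non-abelian simple groups.
So it is a product of minimal normal subgroups of $\bar J$. By induction it lies in
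$A_n^{m'}$. This gives $N\le H$, a contradiction.

Thus $G=HN$. Since $\pi(N\cap H)$ is transitive, we even have $G=G_1N$. Let $M$ be a maximal
subgroup of $G$ containing $H$. It does not contain $N$, so the primitive cover
$Y/M\to Y/G$ of rational curves has Galois closure $Y$. By Lemma \ref{zero}, $G$ is $A_d$ or
$S_d$ with $d\ge12$, and $M$ is the point stabilizer $A_{d-1}$ or $S_{d-1}$.

Let $M_1$ be a maximal subgroup of $M$ containing $G_1$. If $M_1\ge A_{d-1}$, then $G=S_d$
and $G_1\le A_d=N$, contrary to $G=G_1N$. So the primitive cover $Y/M_1\to Y/M$ also has
Galois closure $Y$. The curve $Y/M_1$ is either $C$ or rational. By Lemma \ref{count}(c) or
Lemma \ref{zero}, $M$ acts on the cosets of $M_1$ as the full alternating or symmetric group.
Hence $M_1$ is the stabilizer in $G$ of an ordered pair of points.

Let $M_2$ be the stabilizer of the corresponding unordered pair. Then $C\to Y/M_2$ has degree
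at least $2$, so $Y/M_2$ is rational. The cover $Y/M_2\to Y/G$ is primitive of degree
$d(d-1)/2$, with Galois closure $Y$ and group $A_d$ or $S_d$. This contradicts
Lemma \ref{zero}.
\qed

The subgroup $A_n^m$ is the kernel of the map $S_n\wr S_m\to S_2\wr S_m$ given by the signs.
So $G$ is the full inverse image of the Galois group of $\bC(u,\sqrt\Delta)$ over $\bC(x)$,
where $\Delta$ is the discriminant of $F/\bC(u)$. If $u$ has monodromy group $A_n$, then $G$
is the wreath product of $A_n$ with the monodromy group of $h$. By \cite{MV}, all these
wreath products occur for $n\ge2g+1$.

\begin{Corollary}\label{unique}
Each $x\in F\setminus\bC$ lies in exactly one maximal proper subfield of $F$ containing
$\bC$. The curve $C$ is not birational to a component of any curve $a(y)=b(z)$, with $a,b$
non-constant rational functions.
\end{Corollary}

\Proof The blocks are the orbits of the minimal normal subgroup of $G$. So they do not depend
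on the choice of $\bC(u)$. If $F=\bC(y,z)$ and $x=a(y)=b(z)$, then $y$ and $z$ both lie in
the maximal subfield containing $x$, which is absurd.
\qed

\section{Base change and radicals}

We keep the notation of the previous section, and write
$N=A_n^m=T_1\times\cdots\times T_m$. The normalizer of $T_i$ in $G$ is the stabilizer of the
$i$-th block.

\begin{Remark}\label{cent}
Let $L$ be a subgroup of $G$ that is normalized by $N$ and does not contain $T_i$.
Then $L$ fixes the $i$-th block pointwise. In particular, $Y/L$ dominates $C$.
\end{Remark}

\Proof The group $L\cap N$ is normal in $N$, so it is a product of factors other than $T_i$.
It contains $[L,T_i]$. This forces $L$ to normalize $T_i$, and then to centralize it.
\qed

\begin{Theorem}\label{genus}
If a subgroup $M$ of $G$ does not contain $A_n^m$, then $Y/M$ has genus at least $g$.
\end{Theorem}

\Proof Suppose $g(Y/M)<g$, and put $J=MN$. Enlarging $M$, we may assume it is maximal in $J$.
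Let $L$ be the largest normal subgroup of $J$ contained in $M$. The primitive cover
$Y/M\to Y/J$ has Galois closure $Y/L$, which dominates $C$ by Remark \ref{cent}.
By Lemma \ref{subset}, $P=J/L$ is of subset type.

The image of $N$ in $P$ is a non-trivial normal subgroup, and a product of copies of $A_n$.
So it is the minimal normal subgroup $A_k^\ell$ of $P$. Hence $k=n$, and the factors of
$A_k^\ell$ are the images of those $T_i$ that are not contained in $L$. After conjugation in
$G$, we may assume the first factor comes from the block stabilized by $H$. Then
$P_1=(J\cap H)/L$.

The action of $P_1$ on $k$ letters is determined by its conjugation action on the first
factor. So it is the restriction of $\pi$, or possibly of $\alpha\circ\pi$ if $n=6$.
In both cases $V$ extends to a representation of $H$, with $\eta_H(V)=2g$ or $2g^*$.
By (\ref{first}) and Lemma \ref{extend}(b),
$$2g(Y/M)\ \ge\ \dim\Hom_{J\cap H}(V,H^1(Y,\bC))\ \ge\ \dim\Hom_H(V,H^1(Y,\bC))\ \ge\ 2g.$$
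This is a contradiction.
\qed

Fix an algebraic closure of $\bC(Y)$. Inside it, let $\Omega_x$ be the compositum of all
finite extensions of $\bC(x)$ of genus less than $g$. This is a Galois extension of $\bC(x)$.
It contains all solutions $t$ of all equations $R(t)=x$, with $R$ a non-constant rational
function.

\begin{Theorem}\label{omega}
Let $C$ be a general curve of genus $g\ge7$, and let $x=h(u)$ be as in Theorem \ref{main}.
Then the Galois group of $\bC(Y)\,\Omega_x^{\sol}$ over $\Omega_x^{\sol}$ is $A_n^m$.
In particular, $F\not\subset\Omega_x^{\sol}$.
\end{Theorem}

\Proof For an algebraic extension $E$ of $\bC(x)$, let $\Gamma_E$ be its absolute Galois
group and $\hat E$ its normal closure over $\bC(x)$. A bar denotes the image in $G$ of a
subgroup of $\Gamma_{\bC(x)}$. Call such a subgroup $R$ {\bf full} if $\bar R\ge N$.
Since $N$ is perfect, the commutator group of two full subgroups is full. Hence:

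\smallskip
$(*)$ \ If two full subgroups normalize each other, their intersection is full.

\smallskip\noindent
By Theorem \ref{genus}, $\Gamma_E$ is full if $E$ is a finite extension of genus $<g$.
We claim that then $\Gamma_{\hat E}$ is full as well.

Let $E$ be a counterexample of least degree over $\bC(x)$. Let $E_0$ be a maximal proper
subfield of $E$ containing $\bC(x)$. Then $R=\Gamma_{\hat E_0}$ is full. Let $S$ be the
absolute Galois group of the normal closure of $E$ over $E_0$. If $S$ were full, then by
$(*)$ so would be $R\cap S$. Its finitely many conjugates under $\Gamma_{\bC(x)}$ are normal
in $R$, and their intersection is $\Gamma_{\hat E}$. This would be full by $(*)$.
Therefore $S$ is not full.

The group $\bar S$ is normalized by $\bar\Gamma_{E_0}\ge N$. By Remark \ref{cent}, the Galois
closure of $E/E_0$ dominates $C$. By Lemma \ref{subset}, its group $P=\Gamma_{E_0}/S$ is of
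subset type. Let $S'\le S''$ be the inverse images in $\Gamma_{E_0}$ of $A_k^\ell$ and of
$P\cap S_k^\ell$.

Consider the surjection $P\to\bar\Gamma_{E_0}/\bar S$. It maps the point stabilizer of $P$
onto $\bar\Gamma_E/\bar S$, which contains the non-trivial normal subgroup $N\bar S/\bar S$.
So the surjection is not injective, and its kernel contains $A_k^\ell$. This means
$\bar S'=\bar S$, so $S'$ is not full. As $S''/S'$ is abelian, $S''$ is not full either.

Let $E_1$ be the fixed field of $P_1$. The normal closure of $E_1$ over $E_0$ has absolute
Galois group $S''$. Hence $\Gamma_{\hat E_1}$ is not full. By (\ref{first}) we have
$4(g(E_1)-1)\le g(E)<g$, so $g(E_1)<g$. Finally $[E_1:E_0]=\ell<[E:E_0]$. Thus $E_1$ is a
counterexample of smaller degree. This proves the claim.

By $(*)$, every finite compositum of such fields $\hat E$ has a full absolute Galois group.
As $G$ is finite, the same holds for $\Omega_x$. As $N$ is perfect, it holds for
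$\Omega_x^{\sol}$. On the other hand, $\Omega_x$ contains all conjugates of $u$. So the group
in the Theorem is a perfect subgroup of $S_n^m$, and therefore equals $A_n^m$.
\qed

\begin{Corollary}\label{zariski}
Let $C$ be a general curve of genus $g\ge7$. There is no parametrization
$F\subset\bC(t)^{\sol}$ in which $t\in\Omega_x^{\sol}$ for some $x\in F\setminus\bC$.
In particular:\newline
(a) There is none with $F\cap\bC(t)\ne\bC$.\newline
(b) There is none in which $t$ is expressed by radicals in a single function on $C$.\newline
(c) No Galois cover of $C$ is a Galois cover of $\P$ with solvable group.
\end{Corollary}

\Proof If $t\in\Omega_x^{\sol}$, then $\bC(t)^{\sol}\subset\Omega_x^{\sol}$, and
Theorem \ref{omega} applies. In (a) we have $x=R(t)$ for some $x\in F\setminus\bC$, so
$t\in\Omega_x$. In (b) we have $t\in\bC(x)^{\sol}$. A curve as in (c) has genus $\ge2$, so
its automorphism group is finite. A non-constant function invariant under this group lies in
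both $F$ and $\bC(t)$, and (a) applies.
\qed

For $g\le6$ the first assertion and parts (a), (b) fail, already with $t=x$. The genus bound
in Theorems \ref{genus} and \ref{omega} cannot be relaxed, since $F$ itself has genus $g$.

Theorem \ref{genus} also gives a strong form of Hilbert's irreducibility theorem.

\begin{Corollary}
Let $K\subset\bC$ be a finitely generated field over which $C$ and $x$ are defined. For all
but finitely many $a\in K$, the Galois group of the fiber $x^{-1}(a)$ over $K$ contains
$A_n^m$. So only finitely many points of $C(K^{\sol})$ have their $x$-coordinate in $K$.
\end{Corollary}

\Proof Let $\tilde G\ge G$ be the group of the normal closure of $K(C)/K(x)$. If $a$ is not a
branch point, the Galois group of the fiber is a decomposition group $D\le\tilde G$.
The fixed field of $D$ has a $K$-rational place above $a$. So it is the function field of a
$K$-model of $Y/(D\cap G)$. If $N\not\le D$, this curve has genus $\ge g$, and it has finitely
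many $K$-points by Faltings' theorem for finitely generated fields \cite{Fa}. There are only
finitely many possibilities for $D$.
\qed

\section{Radicals of a single prime exponent}

In Corollary \ref{zariski}(b), the parameter is built from one function on $C$. We can allow
it to be built from all of $F$, provided that the radicals in both directions have the same
prime exponent $p$. Call a cover a {\bf $p$-cover} if its monodromy group is a $p$-group.
Equivalently, it is a composite of cyclic covers of degree $p$. The following argument does
not use moduli.

\begin{Theorem}
Let $C$ be any curve of genus $\ge2$ with no automorphism of order $p$. If a curve is a
$p$-cover of both $C$ and $D$, then $D$ is a $p$-cover of $C$. In particular, $D\ne\P$.
\end{Theorem}

\Proof Let $\cal C$ be the class of curves that admit a $p$-cover to $C$, possibly of degree
$1$. It suffices to show that if $X\in\cal C$ has an automorphism $\beta$ of order $p$, then
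$X/\langle\beta\rangle\in\cal C$. We use induction on $g(X)$.

Since $X\not\cong C$, it has an automorphism $\gamma$ of order $p$ with
$X/\langle\gamma\rangle\in\cal C$. The group $\Aut(X)$ is finite. Replacing $\beta$ by a
conjugate does not change the isomorphism class of $X/\langle\beta\rangle$. So we may assume
that $\beta$ and $\gamma$ lie in the same Sylow $p$-subgroup $S$.

The map $X/\langle\gamma\rangle\to X/S$ is a composite of cyclic covers of degree $p$ between
curves of genus less than $g(X)$. By induction, $X/S\in\cal C$. As
$X/\langle\beta\rangle\to X/S$ is a $p$-cover, $X/\langle\beta\rangle\in\cal C$.
\qed

For example, a general curve of genus $\ge3$ has no parametrization by nested square roots
whose parameter is itself given by nested square roots of functions on the curve.

\begin{thebibliography}{KNR}

\bibitem[Fa]{Fa} G. Faltings, Complements to Mordell, in: Rational Points (G. Faltings and
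G. W\"ustholz, eds.), Vieweg, 1984.

\bibitem[GM]{GM} R. Guralnick and K. Magaard, On the minimal degree of a primitive
permutation group, J. Algebra {\bf 207} (1998), 127--145.

\bibitem[GN]{GN} R. Guralnick and M. Neubauer, Monodromy groups of branched coverings: the
generic case, Contemp. Math. {\bf 186} (1995), 325--352.

\bibitem[GS]{GS} R. Guralnick and J. Shareshian, Symmetric and alternating groups as
monodromy groups of Riemann surfaces I, Mem. Amer. Math. Soc. {\bf 189} (2007), no. 886.

\bibitem[KN]{KN} J. K\"onig and D. Neftin, Reducible fibers of polynomial maps,
Int. Math. Res. Not. (2024).

\bibitem[KNR]{KNR} J. K\"onig, D. Neftin and S. Rosenberg, Polynomial compositions with large
monodromy groups and applications to arithmetic dynamics, preprint, 2024.

\bibitem[Kr]{Kr} R. Krishnamoorthy, Correspondences without a core, Algebra Number Theory
{\bf 12} (2018), 1173--1214.

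\bibitem[LS]{LS} M. Liebeck and J. Saxl, Minimal degrees of primitive permutation groups,
with an application to monodromy groups of covers of Riemann surfaces, Proc. London Math.
Soc. (3) {\bf 63} (1991), 266--314.

\bibitem[MV]{MV} K. Magaard and H. V\"olklein, The monodromy group of a function on a general
curve, Israel J. Math. {\bf 141} (2004), 355--368.

\bibitem[Pa]{Pa} F. Pakovich, On algebraic curves $A(x)-B(y)=0$ of genus zero, Math. Z.
{\bf 288} (2018), 299--310.

\bibitem[PS]{PS} G. P. Pirola and E. Schlesinger, A curve algebraically but not rationally
uniformized by radicals, J. Algebra {\bf 289} (2005), 412--420; arXiv:math/0407194.

\bibitem[Z]{Z} O. Zariski, Sull'impossibilit\`a di risolvere parametricamente per radicali
un'equazione algebrica $f(x,y)=0$ di genere $p>6$ a moduli generali, Atti Accad. Naz. Lincei
Rend. (6) {\bf 3} (1926), 660--666.

\end{thebibliography}

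\end{document}
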